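# Entropy under an information-moment constraint: sharp continuity and exact sample complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Cohen, Kontorovich, Koolyk and Wolfer proved a dimension-free continuity bound for the entropy of distributions whose $\alpha$-th information moment is at most $h$, and applied it to entropy estimation. We replace their inequality by a sharp one and determine the asymptotic modulus of continuity in every $p$-norm. We then show that, for all $\alpha>1$ and $h>0$, the minimax absolute error from $n$ samples is

$$\frac{\kappa h}{2\,[\log(e\kappa\, n\log^2 n)+o(1)]^{\alpha-1}},\qquad \kappa=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}.$$

This determines the sample complexity up to a factor $1+o(1)$. The effective sample size is of order $n\log^2 n$, rather than the $n\log n$ familiar from finite alphabets. We also give a finite-sample empirical confidence interval whose worst-case length has the optimal leading constant.

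## 1. Setting and previous results

Logarithms are natural, and $\eta(p)=p\log(1/p)$. For a distribution $\mu$ on $\mathbb N$, let $I=\log(1/\mu_X)$ with $X\sim\mu$. Put $H(\mu)=\mathbb E I$ and $H^{(\alpha)}(\mu)=\mathbb E I^\alpha$. Throughout, $\alpha>1$ and $h>0$ are fixed, and

$$\mathcal P=\{\mu:H^{(\alpha)}(\mu)\le h\},\qquad R_n=\inf_T\sup_{\mu\in\mathcal P}\mathbb E\,|T(X_1,\dots,X_n)-H(\mu)|,$$

where the $X_i$ are i.i.d. from $\mu$. We write $\hat\mu$ for the empirical distribution, $\hat H_n=H(\hat\mu)$ for the plug-in estimator, and $\ell=\log n$.

**Continuity.** The main theorem of Cohen, Kontorovich, Koolyk and Wolfer [1, Theorem 1] states that if $d=\|\mu-\nu\|_\infty<e^{-\alpha}$, then

$$|H(\mu)-H(\nu)|\le\|\mu-\nu\|_1^{1-1/\alpha}\Big(2e^\alpha d\log^\alpha\tfrac1d+H^{(\alpha)}(\mu)+H^{(\alpha)}(\nu)\Big)^{1/\alpha}.\tag{1}$$

They show that this is tight up to a constant factor. They also prove uniform continuity on $\mathcal P$ in every $p$-norm by compactness, and ask for the modulus.

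Sharp bounds are known under a constraint on the alphabet size [2] and under linear "energy" constraints [3]. Ho and Yeung [4] describe the entropy extremizers in a total variation ball around a given distribution.

**Estimation.** The best general bounds I know are those of [1, Theorem 5]. The upper bound is

$$R_n\le \frac{2^{\alpha-1}h}{\ell^{\alpha-1}}+\frac{1+\ell}{\sqrt n}.$$

The lower bound is $R_n\ge h/(4\cdot3^\alpha\ell^{\alpha-1})$, proved only for the $n$-dependent value $h=(3\ell)^\alpha$. Closing the gap in $\alpha$ and treating every $h$ are both posed there as open problems. For $\alpha=2$, the order $1/\log n$ is due to Wyner and Foster [5].

The empirical error bound of [1, Corollary 1], at confidence $1-\delta$, is

$$\big(2\alpha^\alpha+h+H^{(\alpha)}(\hat\mu)\big)^{1/\alpha}\Big(\frac2{\sqrt n}\sum_i\sqrt{\hat\mu_i}+6\sqrt{\frac{\log(4/\delta)}{2n}}\Big)^{1-1/\alpha},\tag{2}$$

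with variants that reduce the term $2\alpha^\alpha$.

On finite alphabets, minimax rates are known up to constants, and optimal estimators behave like the plug-in with $n\log n$ samples [6, 7]. Han, Jiao and Weissman [8] proved the same with an additional bound on the entropy, and conjectured a leading constant $1/2$ in that setting. Mesner [9] obtains the parametric rate under the much stronger assumption $\mu_j=O(j^{-2})$.

## 2. New results

Let $\varepsilon_*=1-\exp(-h^{1/\alpha})$. For $0<\varepsilon\le\varepsilon_*$ define

$$y=\log\frac1{1-\varepsilon},\qquad x=\Big(\frac{h-(1-\varepsilon)y^\alpha}{\varepsilon}\Big)^{1/\alpha},\qquad \Phi(\varepsilon)=(1-\varepsilon)y+\varepsilon x.$$

For $\varepsilon>\varepsilon_*$ put $\Phi(\varepsilon)=\Phi(\varepsilon_*)=h^{1/\alpha}$.

**Theorem 1 (sharp continuity).** Let $\mu\in\mathcal P$, and let $\nu$ be any distribution with $\frac12\|\mu-\nu\|_1\le\varepsilon$. Then

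$$H(\mu)-H(\nu)\le\Phi(\varepsilon)\tag{3}$$

and

$$H(\mu)-H(\nu)\le h^{1/\alpha}\varepsilon^{1-1/\alpha}+\|\mu-\nu\|_\infty.\tag{4}$$

For $\varepsilon\le\varepsilon_*$, a pair in $\mathcal P$ attains (3) whenever $\varepsilon e^x$ is an integer. Whenever $\varepsilon e^x\ge1$, and so for all small $\varepsilon$, a pair in $\mathcal P$ attains it up to an additive error $2e^{-x}$.

Only $\mu$ needs a moment bound. By Hölder's inequality and $d\le\frac12\|\mu-\nu\|_1$, (4) implies

$$|H(\mu)-H(\nu)|\le\|\mu-\nu\|_1^{1-1/\alpha}\big(d+\max\{H^{(\alpha)}(\mu),H^{(\alpha)}(\nu)\}\big)^{1/\alpha}.$$

This improves (1) for every pair of distinct distributions, and needs no restriction on $d$.

From now on, $\kappa=(\alpha-1)^{\alpha-1}/\alpha^\alpha$.

**Theorem 2 (other norms).** Let $1<p\le\infty$ and $1/p+1/q=1$. As $\varepsilon\to0$,

$$\sup\{|H(\mu)-H(\nu)|:\mu,\nu\in\mathcal P,\ \|\mu-\nu\|_p\le\varepsilon\}\sim\frac{\kappa h}{(q\log(1/\varepsilon))^{\alpha-1}}.$$

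Our principal result is the following.

**Theorem 3 (minimax risk and sample complexity).** As $n\to\infty$,

$$R_n=\frac{\kappa h}{2\,[\log n+2\log\log n+1+\log\kappa+o(1)]^{\alpha-1}}.\tag{5}$$

Consequently, the least $n$ with $R_n\le\varepsilon$ satisfies, as $\varepsilon\to0$,

$$n^*(\varepsilon)\sim\frac{e^{\Lambda-1}}{\kappa\Lambda^2},\qquad\Lambda=\Big(\frac{\kappa h}{2\varepsilon}\Big)^{1/(\alpha-1)}.$$

The worst-case risk of the plug-in estimator is $(2+o(1))R_n$.

For example, $\alpha=2$ gives $n^*(\varepsilon)\sim\frac{256\,\varepsilon^2}{e\,h^2}\,e^{h/(8\varepsilon)}$. The bounds recalled in Section 1 do not determine even the constant in the exponent.

**Theorem 4 (empirical interval).** Let $n\ge2$ and $0<\delta<1$. Let $V$ be the number of distinct symbols in the sample, and $V_1$ the number seen exactly once. Put $u=\log(4e\sqrt n/\delta)$ and $s=(1+\ell)\sqrt{\log(4/\delta)/(2n)}$. For every $\mu\in\mathcal P$, with probability at least $1-\delta$,

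$$-s\le H(\mu)-\hat H_n\le s+\frac{4(V+u)}n+\min\Big\{h^{1/\alpha}\Big(\frac{6(V_1+u)}n\Big)^{1-1/\alpha},\ \frac{\kappa h}{\ell^{\alpha-1}}\Big\}.$$

For fixed $\delta$, this interval has expected length at most $(1+o(1))\kappa h/\ell^{\alpha-1}$, uniformly on $\mathcal P$. Conversely, every interval with coverage $1-\delta$ on $\mathcal P$ has, for some $\mu\in\mathcal P$, length at least $(1-o(1))\kappa h/\ell^{\alpha-1}$ with probability at least $1-2\delta-o(1)$.

To compare with (2), note that $V_1/n\le V/n\le n^{-1/2}\sum_i\sqrt{\hat\mu_i}$. For a fixed finitely supported $\mu$, (2) has order $n^{-(1-1/\alpha)/2}$, whereas our interval has length $O(n^{-\min\{1/2,\,1-1/\alpha\}}\log n)$.

Theorems 2 and 3 answer the three open problems of [1] mentioned above. All asymptotics are for fixed $\alpha$ and $h$. No uniformity in these parameters is claimed.

**Methods.** Poissonization, linear estimators and pairs of nearly indistinguishable priors are standard in this area [6, 7]. Complex analysis was applied to related estimation problems by Polyanskiy and Wu [10]. The constants in (5) come from a trigonometric correction to the plug-in estimator, and from matching priors built from the classical cardinal interpolation series.

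We repeatedly use the elementary inequality

$$(x-L)_+\le\kappa x^\alpha/L^{\alpha-1}\qquad(x\ge0,\ L>0),\tag{6}$$

which is an equality at $x=\alpha L/(\alpha-1)$. Note also that $\alpha\kappa<1$.

## 3. Continuity

### Proof of Theorem 1

First, $\Phi$ is nondecreasing. For $\varepsilon<\varepsilon_*$ we have $x>y$. Differentiating $(1-\varepsilon)y^\alpha+\varepsilon x^\alpha=h$ gives

$$\Phi'(\varepsilon)=\Big[x-y-\frac{x^\alpha-y^\alpha}{\alpha x^{\alpha-1}}\Big]+\Big[1-(y/x)^{\alpha-1}\Big]\ge0,$$

where the first bracket is nonnegative by convexity. We may therefore assume that $\varepsilon=\frac12\|\mu-\nu\|_1>0$. We may also assume $H(\nu)<\infty$.

Let $d_i=|\mu_i-\nu_i|$ and $A=\{i:\nu_i>\mu_i\}$. For $i\notin A$ with $\mu_i>0$, we have $\eta(\nu_i)\ge\nu_i\log(1/\mu_i)$, so $\eta(\mu_i)-\eta(\nu_i)\le d_i\log(1/\mu_i)$. Hölder's inequality gives

$$\sum_{i\notin A}[\eta(\mu_i)-\eta(\nu_i)]\le\varepsilon^{1-1/\alpha}\Big(h-\sum_i\min(\mu_i,\nu_i)\log^\alpha\frac1{\mu_i}\Big)^{1/\alpha}.\tag{7}$$

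On $A$,

$$\sum_{i\in A}[\eta(\mu_i)-\eta(\nu_i)]=\int_0^1\sum_{i\in A}d_i\,[1+\log(\mu_i+td_i)]\,dt.\tag{8}$$

Since $1+\log(\mu_i+td_i)\le\nu_i$, the quantity (8) is at most $\|\mu-\nu\|_\infty$. This proves (4).

Also $\mu_i+td_i\le\mu(A)+t\varepsilon\le1-\varepsilon+t\varepsilon$ for $i\in A$. Hence (8) is at most

$$\int_0^1\varepsilon\,[1+\log(1-\varepsilon+t\varepsilon)]\,dt=\eta(1-\varepsilon).$$

If $\varepsilon\ge\varepsilon_*$, then (3) follows from $H(\mu)\le h^{1/\alpha}$. Suppose $\varepsilon<\varepsilon_*$, so that $\eta(1-\varepsilon)=(1-\varepsilon)y$.

- If $\max_i\mu_i\le1-\varepsilon$, the sum subtracted in (7) is at least $(1-\varepsilon)y^\alpha$. So (7) is at most $\varepsilon x$, and (3) follows.
- Otherwise $\varepsilon'=1-\max_i\mu_i<\varepsilon$. If $\varepsilon'=0$, then $H(\mu)=0$. If $\varepsilon'>0$, apply the first case to $\mu$ and the point mass at its mode. This gives $H(\mu)\le\Phi(\varepsilon')\le\Phi(\varepsilon)$.

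For sharpness, take $K=\lfloor\varepsilon e^x\rfloor$, $\mu=(1-\varepsilon,\varepsilon/K,\dots,\varepsilon/K)$ and $\nu=(1,0,\dots)$. Both lie in $\mathcal P$, and

$$\Phi(\varepsilon)-H(\mu)=\varepsilon\log(\varepsilon e^x/K)\le\varepsilon/K\le2e^{-x}.$$

The left side vanishes when $\varepsilon e^x$ is an integer. ∎

### Proof of Theorem 2

For $L>0$, the function $\psi(v)=v(L+\log v)_+$ is nonnegative and $(L+1)$-Lipschitz on $[0,1]$, and vanishes on $[0,e^{-L}]$. Moreover, $\mathbb E_\mu\min(I,L)=L-\sum_i\psi(\mu_i)$. At most $e^L$ indices have $\nu_i>e^{-L}$. By (6) and Hölder's inequality,

$$H(\mu)-H(\nu)\le\mathbb E_\mu(I-L)_++\sum_i[\psi(\nu_i)-\psi(\mu_i)]\le\frac{\kappa h}{L^{\alpha-1}}+(L+1)e^{L/q}\varepsilon.$$

Taking $L=q[\log(1/\varepsilon)-(\alpha+1)\log\log(1/\varepsilon)]$ gives the upper bound.

For the lower bound fix $0<h'<h$. For large $L$ set

$$x=\frac{\alpha L}{\alpha-1},\quad m=\frac{h'}{x^\alpha},\quad K_0=\lceil me^L\rceil,\quad K_1=\lfloor me^x\rfloor,\quad\rho_\theta=\Big(1-m,\frac m{K_\theta},\dots,\frac m{K_\theta}\Big).\tag{9}$$

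Then $K_0\le K_1$, both distributions lie in $\mathcal P$, and $\|\rho_1-\rho_0\|_p\le2e^{-L/q}$. Their entropies differ by

$$m\log(K_1/K_0)\sim m(x-L)=\kappa h'/L^{\alpha-1}.$$

Take $L=q\log(2/\varepsilon)$, and then let $h'\uparrow h$. ∎

## 4. Standard facts about the plug-in estimator

For sample size $r$, we have $\mathbb E\hat H_r=\sum_i\mu_ig_r(\mu_i)$, where

$$g_r(p)=\frac1p\,\mathbb E\,\eta\Big(\frac{\mathrm{Bin}(r,p)}r\Big)=\mathbb E\log\frac r{1+\mathrm{Bin}(r-1,p)}.$$

Clearly $g_r\le\log r$. Applying Jensen's inequality to each of the two expressions gives

$$-\log(p+1/r)\le g_r(p)\le\min\{\log(1/p),\log r\}.\tag{10}$$

By concavity, the increments $\eta((k+1)/r)-\eta(k/r)$ lie in $[-1/r,(\log r)/r]$. So changing one observation changes $\hat H_r$ by at most $(1+\log r)/r$. As in [11], the Efron–Stein and McDiarmid inequalities give

$$\operatorname{Var}\hat H_r\le\frac{(1+\log r)^2}{r},\qquad\mathbb P(|\hat H_r-\mathbb E\hat H_r|>s)\le2e^{-2rs^2/(1+\log r)^2}.\tag{11}$$

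## 5. The minimax upper bound

In this section and the next, $\beta\in(0,1)$ is fixed and $n$ is sufficiently large. Constants may depend on $\alpha,h,\beta$, and on nothing else. Put

$$a=1-\beta,\quad N=an,\quad\omega=2a\sqrt\ell,\quad r=\lceil n^{1-a\kappa}\rceil,\quad L=\log(ea^8\kappa n\ell^2),\quad B=L-\log r.$$

Thus $L=\ell+O(\log\ell)$ and $B\sim a\kappa\ell$. We prove

$$R_n\le\frac{\kappa h}{2L^{\alpha-1}}+O(\ell^{-\alpha-2}).\tag{12}$$

### 5.1 The estimator and its variance

Define

$$S(z)=\frac1\beta\int_a^1\sin^2(uz/2)\,du,\qquad F(\lambda)=e^{-\beta\lambda}\big(1-S(\omega\sqrt\lambda)\big).$$

Since $S$ is even and entire, $F$ is entire. Also $0\le F\le1$ on $[0,\infty)$. Write $e^\lambda F(\lambda)=\sum_{k\ge0}c_k\lambda^k/k!$, so that $c_0=1$.

For complex $\lambda=z^2$, put $y=|\operatorname{Im}z|$. Then $|1-S(\omega z)|\le e^{\omega y}$ and $\operatorname{Re}\lambda=|\lambda|-2y^2$. Therefore

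$$|e^\lambda F(\lambda)|\le e^{a|\lambda|-2ay^2+\omega y}\le e^{a|\lambda|+\omega^2/(8a)}=e^{a|\lambda|}n^{a/2}.$$

Cauchy's estimate on the circle $|\lambda|=k/a$, together with $k!\le e\sqrt k\,(k/e)^k$, gives

$$|c_k|\le e\sqrt k\,a^kn^{a/2}\qquad(k\ge1).$$

For the moment, allow an infinite i.i.d. sequence. Draw $n'\sim\mathrm{Poi}(N)$ independently, and let $N_i$ count symbol $i$ among the first $n'$ observations. The $N_i$ are independent $\mathrm{Poi}(N\mu_i)$ variables. Set

$$U=\frac1N\sum_{i:N_i\ge1}N_i\,c_{N_i-1}.$$

The identity $\mathbb E[Zf(Z-1)]=\lambda\,\mathbb Ef(Z)$ for $Z\sim\mathrm{Poi}(\lambda)$ yields

$$\mathbb EU=\sum_i\mu_iF(N\mu_i),\qquad\operatorname{Var}U\le\frac1N\sup_k(k+1)c_k^2=O(n^{-\beta}).$$

Let $T_0=\hat H_r+BU$. By (11), its standard deviation is $O(n^{-c})$ for some $c>0$, uniformly in $\mu$. Its bias is

$$H(\mu)-\mathbb ET_0=\sum_i\mu_i\Gamma(\mu_i),\qquad\Gamma(p)=\log(1/p)-g_r(p)-BF(Np).$$

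### 5.2 The bias

**Lemma 5.** For large $n$ and all $p\in(0,1]$, with $x=\log(1/p)$,

$$-\frac1n\le\Gamma(p)\le\frac{\kappa x^\alpha}{L^{\alpha-1}}+r^{-1/2}+C\ell^{-2}\,\mathbf 1\{x\ge\ell\}.$$

*Proof of the lower bound.* Choose $\tau>0$ such that $\sin^2v\ge av^2$ on $[0,\tau/2]$. Then $S(z)\ge a^3z^2/4$ on $[0,\tau]$. The function $S$ is continuous, positive on $(0,\infty)$, and tends to $1/2$ at infinity. Hence $\sigma=\inf_{z\ge\tau}S(z)>0$. By (10),

$$g_r(p)+BF(Np)\le L-BS(\omega\sqrt{Np}).\tag{13}$$

There are three cases.

- Suppose $\omega\sqrt{Np}\le\tau$. Then (13) is at most $L-\zeta p$, where $\zeta=Ba^3\omega^2N/4\sim a^7\kappa n\ell^2$. For large $n$ we have $L\le1+\log\zeta$. Since $\log(\zeta p)\le\zeta p-1$, it follows that $L-\zeta p\le x$.
- Suppose $\omega\sqrt{Np}>\tau$ and $Np\le\ell^2$. Then (13) is at most $L-\sigma B\le\log(N/\ell^2)\le x$.
- Suppose $Np>\ell^2$. Then $g_r(p)\le x$ and $BF(Np)\le Be^{-\beta\ell^2}\le1/n$.

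*Proof of the upper bound.* By (10), $\Gamma(p)\le\log(1+1/(rp))-BF(Np)$. Again there are three cases.

- Suppose $x\le\frac12\log r$. Then $\Gamma(p)\le r^{-1/2}$.

- Suppose $\frac12\log r<x\le\ell+4\log\ell$, and put $v=x/\ell$. Uniformly in this range,
$$\Gamma(p)\le\log2+\ell\,(v-1+a\kappa)_+,\qquad\kappa x^\alpha/L^{\alpha-1}=\ell\,(\kappa v^\alpha+o(1)).$$
The function $\kappa v^\alpha-(v-1+a\kappa)$ decreases on $[0,1]$, because $\alpha\kappa<1$, and equals $\beta\kappa>0$ at $v=1$. So $\kappa v^\alpha-(v-1+a\kappa)_+$ is bounded below by a positive constant on a neighbourhood of $[(1-a\kappa)/2,\,1]$. Thus $\Gamma(p)\le\kappa x^\alpha/L^{\alpha-1}$ for large $n$.

- Suppose $x>\ell+4\log\ell$, so that $np\le\ell^{-4}$. Since $1-F(\lambda)\le(\beta+\omega^2/4)\lambda$,
$$\Gamma(p)\le x-L+rp+B(1-F(Np))\le x-L+C\ell^{-2}.$$
Now apply (6). ∎

For $\mu\in\mathcal P$ we have $\mathbb P(I\ge\ell)\le h\ell^{-\alpha}$. Lemma 5 therefore gives

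$$-\frac1n\le H(\mu)-\mathbb ET_0\le\frac{\kappa h}{L^{\alpha-1}}+O(\ell^{-\alpha-2}).$$

Hence the risk of $T=T_0+\kappa h/(2L^{\alpha-1})$ is bounded by the right side of (12).

To use only $n$ observations, output $T$ clipped to $[0,h^{1/\alpha}]$ if $n'\le n$, and output $0$ otherwise. This adds at most $h^{1/\alpha}\mathbb P(n'>n)=e^{-\Omega(n)}$ to the risk. Averaging the output over $n'$ removes the randomization without increasing the risk. This proves (12).

## 6. The minimax lower bound

We now redefine the parameters:

$$b=1+\beta,\quad N=bn,\quad\omega=2b\sqrt\ell,\quad t=\frac2{\sqrt{\kappa\ell}},$$

$$L=\log\frac{eN\omega^2}{t^2}=\log(eb^3\kappa n\ell^2),\qquad x=\frac{\alpha L}{\alpha-1}.$$

We prove

$$R_n\ge\frac{\kappa h}{2L^{\alpha-1}}-o(\ell^{-\alpha}).\tag{14}$$

### 6.1 Two close Poisson mixtures

Take the nodes $z_*=t/\omega$ and $z_j=j\pi/\omega$ for $j\ge0$. Give them the positive weights

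$$w_*=\frac t{\sin t}e^{-\beta z_*^2},\qquad w_0=1,\qquad w_j=\frac{2t^2}{j^2\pi^2-t^2}e^{-\beta z_j^2}\quad(j\ge1).$$

Split the indices into $J_0=\{*,2,4,6,\dots\}$ and $J_1=\{0,1,3,5,\dots\}$. With $P_k(\lambda)=e^{-\lambda}\lambda^k/k!$, define

$$f_\theta(k)=\sum_{j\in J_\theta}w_jP_k(z_j^2),\qquad W_\theta=\sum_{j\in J_\theta}w_j=\sum_{k\ge0}f_\theta(k)\qquad(\theta=0,1).$$

**Lemma 6.** We have $|W_0-W_1|=O(n^{-b/2})$ and

$$\sum_{k\ge0}\frac{(f_0(k)-f_1(k))^2}{f_1(k)}=O(\ell^2n^{-b}).\tag{15}$$

*Proof.* Let $G(z)=e^{-bz^2}z^{2k}/k!$, and consider the meromorphic function

$$\frac{t\,G(z)}{(z-z_*)\sin\omega z}.$$

Its residue at $z_*$ is $tG(z_*)/\sin t$, and its residue at $0$ is $-G(0)$. For $j\ge1$, its residues at $\pm z_j$ sum to $(-1)^j\,2t^2G(z_j)/(j^2\pi^2-t^2)$. The sum of all residues is therefore $f_0(k)-f_1(k)$.

Integrate around the rectangles with sides $\operatorname{Im}z=\pm y$ and $\operatorname{Re}z=\pm(j+\frac12)\pi/\omega$, where $y=\sqrt\ell/2$. On the vertical sides $|\sin\omega z|\ge1$, so their contribution vanishes as $j\to\infty$. On the horizontal sides,

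$$|z-z_*|\ge y,\qquad|\sin\omega z|\ge\sinh(b\ell),\qquad|G(z)|=n^{b/2}b^{-k}P_k(b|z|^2).$$

Since $P_k\le1$ and $\int_0^\infty P_k=1$,

$$\int_{\mathbb R}P_k(b(\xi^2+y^2))\,d\xi\le2+\int_1^\infty2\xi\,P_k(b(\xi^2+y^2))\,d\xi\le3.$$

It follows that, uniformly in $k$,

$$|f_0(k)-f_1(k)|\le Cb^{-k}n^{-b/2}.\tag{16}$$

Summing over $k$ proves the first assertion.

Next we bound $f_1(k)$ from below. For $k\ge1$ and $0\le\sigma\le1$,

$$\log\frac{P_k((\sqrt k+\sigma)^2)}{P_k(k)}=-2\sigma\sqrt k-\sigma^2+2k\log\Big(1+\frac\sigma{\sqrt k}\Big)\ge-2.$$

As $P_k(k)\ge1/(e\sqrt k)$, we get $P_k((\sqrt k+\sigma)^2)\ge c/\sqrt{k+1}$. This also holds for $k=0$.

Once $2\pi\sqrt b/\omega\le1$, every $k\ge0$ has an odd $j$ with $\sqrt b\,z_j\in[\sqrt k,\sqrt k+1]$. Keeping only this term gives

$$f_1(k)\ge\frac{2t^2}{\omega^2z_j^2}\,b^{-k}P_k(bz_j^2)\ge c'\ell^{-2}(k+1)^{-3/2}b^{-k}.$$

Together with (16), this bounds the sum in (15) by $C\ell^2n^{-b}\sum_k(k+1)^{3/2}b^{-k}$. The last series converges. ∎

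For every index $j$, including $*$, define

$$p_j=z_j^2/N+e^{-x},\qquad x_j=\log(1/p_j),$$

and put $\tilde f_\theta(k)=\sum_{j\in J_\theta}w_jP_k(Np_j)$. Then $\tilde f_\theta$ is the convolution of $f_\theta$ with the law $\mathrm{Poi}(Ne^{-x})$. By Cauchy–Schwarz, convolving both sequences with a probability distribution does not increase the sum in (15). So (15) also holds for $\tilde f_0,\tilde f_1$.

### 6.2 The entropy gap

The definitions give

$$x_0=x,\qquad x_*=L-1+o(1),\qquad w_*=1+o(1),$$

and, for $j\ge1$,

$$w_j\le\frac C{\ell j^2},\qquad|x_j-L|\le C\log\ell+2\log j.$$

Put $A_\theta=\sum_{j\in J_\theta}w_jx_j$ and $D_\theta=\sum_{j\in J_\theta}w_j|x_j|^\alpha$. We have $\sum_{j\ge1}w_j|x_j-L|=o(1)$, and $L|W_1-W_0|=o(1)$ by Lemma 6. Since $x-L=L/(\alpha-1)$,

$$A_1-A_0=x-L+1+o(1)=(x-L)\Big(1+\frac{\alpha-1+o(1)}L\Big).\tag{17}$$

Dominated convergence and $\sum_{j\text{ odd}}j^{-2}=\pi^2/8$ give

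$$\sum_{j\text{ odd}}w_j|x_j|^\alpha\sim\frac{t^2}4L^\alpha=\frac{L^\alpha}{\kappa\ell}.$$

Since $(L/x)^\alpha=(\alpha-1)\kappa$, we obtain

$$D_1=x^\alpha\Big(1+\frac{\alpha-1+o(1)}L\Big).\tag{18}$$

Similarly $D_0\sim L^\alpha$, so $D_0\le D_1$ for large $n$.

Set $m=h(1-\ell^{-\alpha})/D_1$, which has order $\ell^{-\alpha}$. The corrections of order $1/L$ in (17) and (18) cancel, and $\ell^{-\alpha}=o(1/L)$. By the equality case of (6),

$$\Delta:=m(A_1-A_0)=\frac{\kappa h}{L^{\alpha-1}}+o(\ell^{-\alpha}).\tag{19}$$

### 6.3 The priors

Under hypothesis $\theta$, draw independent variables $K_j\sim\mathrm{Poi}(mw_j/p_j)$ for $j\in J_\theta$, and create $K_j$ *ordinary atoms* of weight $p_j$. Their total number is almost surely finite, because $p_j\ge e^{-x}$. Under both hypotheses, add one *special atom* of weight $v=1-mW_1$. Let $Z$ be the total weight.

Give each atom an independent uniform label in $\{1,\dots,Q\}$. Choose $Q$ so large that, under either hypothesis, all labels are distinct with probability at least $1-1/n$. Let $\mu$ be the distribution on labels obtained by dividing the weights by $Z$.

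The three sums

$$\sum_jK_jp_j,\qquad\sum_jK_jp_jx_j,\qquad\sum_jK_jp_j|x_j|^\alpha$$

have means $mW_\theta$, $mA_\theta$ and $mD_\theta$. Their variances are $m\sum_jw_jp_j|x_j|^{2\gamma}$ for $\gamma=0,1,\alpha$ respectively.

These variances are $O(n^{-1/2})$. Indeed, $p|\log p|^{2\gamma}\le C(\sqrt p+p^2)$ for all $p>0$. Also $Np_j=z_j^2+o(1)$, so the Gaussian factor in $w_j$ gives $\sum_jw_j[(Np_j)^{1/2}+(Np_j)^2]=O(1)$.

Let $E$ be the event that the labels are distinct and all three sums lie within $n^{-1/8}$ of their means. By Chebyshev's inequality, $\mathbb P(E^c)=O(n^{-1/4})$. On $E$ we have $Z=1+O(n^{-1/8})$ and

$$H(\mu)=\frac1Z\Big(\eta(v)+\sum_jK_jp_jx_j\Big)+\log Z=H_\theta+O(n^{-1/8}),\tag{20}$$

where $H_\theta=\eta(v)+mA_\theta$. Note that $H_1-H_0=\Delta$.

Also on $E$, Minkowski's inequality and $v\log^\alpha(1/v)=O(m^\alpha)$ give

$$H^{(\alpha)}(\mu)\le mD_\theta+O(m^\alpha)+O(n^{-1/8})\le h-h\ell^{-\alpha}+O(\ell^{-\alpha^2})\le h.$$

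Thus $\mu\in\mathcal P$ on $E$.

### 6.4 Indistinguishability

Observe each atom of weight $p$ an independent $\mathrm{Poi}(Np)$ number of times. For $k\ge0$, let $M_k$ be the number of ordinary atoms observed exactly $k+1$ times. By Poisson marking, the $M_k$ are independent Poisson variables with means

$$\sum_{j\in J_\theta}\frac{mw_j}{p_j}P_{k+1}(Np_j)=\frac{mN}{k+1}\tilde f_\theta(k).$$

Two products of Poisson laws with means $(u_k)$ and $(u_k')$ have Hellinger affinity $\exp\big(-\frac12\sum_k(\sqrt{u_k}-\sqrt{u'_k})^2\big)$. Hence their total variation distance satisfies

$$\mathrm{TV}^2\le\sum_k\big(\sqrt{u_k}-\sqrt{u_k'}\big)^2\le\sum_k\frac{(u_k-u_k')^2}{u_k'}.$$

By (15), the two laws of $(M_k)$ satisfy $\mathrm{TV}^2=O(N\ell^2n^{-b})=O(\ell^2n^{-\beta})$. The count of the special atom is independent of $(M_k)$ and has the same law under both hypotheses.

List the observed labels, with multiplicity, in uniformly random order. Given $(M_k)$ and the special count, the law of this list does not depend on $\theta$. Given the atoms and their labels, the list is an i.i.d. sample from $\mu$ of independent length $\mathrm{Poi}(NZ)$.

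On $E$, this length is at least $n$ except with exponentially small probability. Keep the first $n$ entries, adding fresh samples from $\mu$ if there are too few. The result is an i.i.d. sample of size $n$ from the random distribution $\mu$. Its unconditional laws $\mathbb Q_0,\mathbb Q_1$ under the two hypotheses therefore satisfy

$$\mathrm{TV}(\mathbb Q_0,\mathbb Q_1)=O(n^{-c})\quad\text{for some }c>0.\tag{21}$$

Let $T$ be any estimator, with worst-case risk $R$ on $\mathcal P$. We may assume $0\le T\le h^{1/\alpha}$. By (20) and the bound on $\mathbb P(E^c)$,

$$\mathbb E_{\mathbb Q_\theta}|T-H_\theta|\le R+O(n^{-1/8}).$$

On the other hand, the triangle inequality gives

$$\mathbb E_{\mathbb Q_0}|T-H_0|+\mathbb E_{\mathbb Q_1}|T-H_1|\ge\Delta\,\big(1-\mathrm{TV}(\mathbb Q_0,\mathbb Q_1)\big).$$

Combining these with (19) and (21) proves (14).

## 7. Proofs of Theorems 3 and 4

### Proof of Theorem 3

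The sequence $R_n$ is nonincreasing, so by (14) it is positive for every $n$. Define $L_n$ by $R_n=\kappa h/(2L_n^{\alpha-1})$. An error $o(\ell^{-\alpha})$ in the risk corresponds to an error $o(1)$ in $L_n$. Hence (12) and (14) give

$$8\log(1-\beta)-o(1)\le L_n-\log(e\kappa n\ell^2)\le3\log(1+\beta)+o(1).$$

Since $\beta\in(0,1)$ is arbitrary, (5) follows.

As $\varepsilon\to0$, we have $n^*\to\infty$ and $L_{n^*-1}<\Lambda\le L_{n^*}$. Thus $e\kappa n^*\log^2n^*\sim e^\Lambda$ and $\log n^*\sim\Lambda$. This is the stated sample complexity.

For the plug-in estimator, split the symbols at probability $1/n$, as in [8]. By (10),

$$0\le H(\mu)-\mathbb E\hat H_n\le\sum_i\mu_i\log\Big(1+\frac1{n\mu_i}\Big)\le D+\mathbb E(I-\ell)_+,\tag{22}$$

where $D=\sum_i\min(\mu_i,1/n)$. At most $\sqrt n$ symbols have $\mu_i\ge n^{-1/2}$, so

$$D\le n^{-1/2}+\mathbb P(I>\ell/2)\le n^{-1/2}+2^\alpha h\ell^{-\alpha}.\tag{23}$$

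By (6) and (11), the worst-case risk of $\hat H_n$ is at most $(1+o(1))\kappa h/\ell^{\alpha-1}$.

Conversely, take $\rho_1$ from (9) with $L=\ell$. By (10), the bias at $\rho_1$ is at least

$$m\,(\log(K_1/m)-\ell)\sim\kappa h'/\ell^{\alpha-1}.$$

Letting $h'\uparrow h$ completes the proof. ∎

### Proof of Theorem 4

Let $M=\mathbb P(I>\ell)$. By Hölder's inequality and (6),

$$\mathbb E(I-\ell)_+\le\min\{h^{1/\alpha}M^{1-1/\alpha},\ \kappa h/\ell^{\alpha-1}\}.\tag{24}$$

We bound $D$ and $M$ from the data, in the spirit of Good–Turing estimation. With a $\mathrm{Poi}(n)$ sample size, each of $V$ and $V_1$ is a sum of independent indicators. Their means are

$$\sum_i(1-e^{-n\mu_i})\ge(1-1/e)\,nD\qquad\text{and}\qquad\sum_in\mu_ie^{-n\mu_i}\ge nM/e.$$

A sum $Y$ of independent indicators with mean $\zeta$ satisfies $\mathbb Ee^{-Y}\le e^{-\zeta/2}$. Hence $\mathbb P(\zeta>2(Y+u))\le e^{-u}$.

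Conditioning on the sample size being $n$ multiplies probabilities by at most $1/P_n(n)\le e\sqrt n$. So, for a sample of size $n$, each of the inequalities

$$D\le4(V+u)/n,\qquad M\le6(V_1+u)/n$$

fails with probability at most $\delta/4$. By (11), $|\hat H_n-\mathbb E\hat H_n|\le s$ fails with probability at most $\delta/2$. Combining these with (22) and (24) proves the coverage claim.

The bound on the expected length follows from $\mathbb EV\le nD$ and (23).

For the converse, use the priors of Section 6 with any fixed $\beta$. By (20), an interval with coverage $1-\delta$ comes within $O(n^{-1/8})$ of $H_\theta$ with $\mathbb Q_\theta$-probability at least $1-\delta-o(1)$. By (21), it comes that close to both $H_0$ and $H_1$ with $\mathbb Q_0$-probability at least $1-2\delta-o(1)$. Its length is then at least

$$\Delta-O(n^{-1/8})\sim\kappa h/\ell^{\alpha-1}.$$

The prior gives $\mathcal P$ probability $1-o(1)$, so the same conclusion holds under some $\mu\in\mathcal P$. ∎

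## References

1. D. Cohen, A. Kontorovich, A. Koolyk, G. Wolfer. *Dimension-free empirical entropy estimation.* NeurIPS 2021; arXiv:2105.07408. Theorem numbers refer to the arXiv version.
2. Z. Zhang. *Estimating mutual information via Kolmogorov distance.* IEEE Trans. Inf. Theory, 2007. K. Audenaert. *A sharp continuity estimate for the von Neumann entropy.* J. Phys. A, 2007.
3. S. Becker, N. Datta, M. Jabbour. *From classical to quantum: uniform continuity bounds on entropies in infinite dimensions.* arXiv:2104.02019. The same authors with M. Shirokov. *Optimal continuity bound for the von Neumann entropy under energy constraints.* arXiv:2410.02686.
4. S.-W. Ho, R. Yeung. *The interplay between entropy and variational distance.* IEEE Trans. Inf. Theory, 2010.
5. A. Wyner, D. Foster. *On the lower limits of entropy estimation.* Manuscript, 2003, as reported in [1].
6. G. Valiant, P. Valiant. *The power of linear estimators.* FOCS 2011.
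7. Y. Wu, P. Yang. *Minimax rates of entropy estimation on large alphabets via best polynomial approximation.* arXiv:1407.0381. J. Jiao, K. Venkat, Y. Han, T. Weissman. *Minimax estimation of functionals of discrete distributions.* arXiv:1406.6956.
8. Y. Han, J. Jiao, T. Weissman. *Adaptive estimation of Shannon entropy.* arXiv:1502.00326.
9. O. C. Mesner. *The harmonic entropy estimator: minimax optimality and semiparametric efficiency for infinite alphabets.* arXiv:2505.20153.
10. Y. Polyanskiy, Y. Wu. *Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens.* arXiv:1902.05616.
11. A. Antos, I. Kontoyiannis. *Convergence properties of functional estimates for discrete distributions.* Random Structures & Algorithms, 2001.
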